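\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\title{A short proof of resilient pancyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newenvironment{pf}{\noindent\textbf{Proof.}}{\qed\medskip}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Lee and Sudakov proved that if $l\ge3$ is fixed and
$p\gg n^{-1+1/(l-1)}$, then asymptotically almost surely every spanning
subgraph of $G(n,p)$ with minimum degree at least $(1/2+\epsilon)np$ has
cycles of all lengths from $l$ to $n$. Their proof relies on earlier
resilience theorems for Hamilton cycles and for cycles of fixed length. We
give a short proof which uses only Chernoff's inequality. All the cycles,
from the shortest to the longest, are closed by the same lemma. We also
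give a direct proof of the companion theorem on pseudo-random graphs.
\end{abstract}

\section{Introduction}

Many classical theorems on cycles remain true when the complete graph is
replaced by a sparse random graph. For instance, Bondy \cite{Bondy} showed
that an $n$-vertex graph with minimum degree above $n/2$ is
\textit{pancyclic}, that is, has a cycle of every length from $3$ to $n$.
This paper is about the sparse versions of his theorem. As usual, $G(n,p)$
is the graph on $n$ labeled vertices whose edges are present independently
with probability $p$, and an event holds \textit{asymptotically almost
surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. An
\textit{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices all
of whose adjacency eigenvalues, apart from the first, are at most $\lambda$
in absolute value. The following notion was studied systematically by
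Sudakov and Vu \cite{SV}.

\begin{dfn}
The \textit{local resilience} of a graph $G$ with respect to an increasing
property is the least maximum degree of a subgraph $H\subset G$ such that
$G-H$ does not have the property.
\end{dfn}

The main theorem of Krivelevich, Lee and Sudakov \cite{KLS} is the
following. Its case $l=3$ says that $G(n,p)$ is resiliently pancyclic for
$p\gg n^{-1/2}$.

\begin{thm}\label{thm_random}
For every integer $l\ge3$ and every $\epsilon>0$ there is a constant $C$
such that for $p\ge Cn^{-1+1/(l-1)}$ the graph $G=G(n,p)$ a.a.s.\ has the
following property. If $H\subset G$ has maximum degree at most
$(1/2-\epsilon)np$, then $G-H$ has a cycle of length $t$ for every
$l\le t\le n$.
\end{thm}

They also proved an analogue for pseudo-random graphs.

\begin{thm}\label{thm_pseudo}
Fix $\epsilon>0$ and an integer $k\ge3$ which is even or equal to $3$. Let
$G$ be an $(n,d,\lambda)$-graph with $d^{k-1}/n\gg\lambda^{k-2}$, where $n$
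is large. If $H\subset G$ has maximum degree at most $(1/2-\epsilon)d$,
then $G-H$ has a cycle of length $t$ for every $k\le t\le n$.
\end{thm}

The constant $1/2$ is optimal in both theorems. Indeed, split the vertices
at random into two parts and delete the edges inside the parts. This
destroys all odd cycles, and by Chernoff's inequality it typically removes
a $(1/2+o(1))$-fraction of the edges at each vertex. Hence the local
resilience is $(1/2+o(1))np$ when $p\gg n^{-1+1/(l-1)}$, and $(1/2+o(1))d$
in the pseudo-random case.

The proof of Theorem \ref{thm_random} in \cite{KLS} uses a different method
in each of three ranges of $t$. Short cycles come from the theorems of
Haxell, Kohayakawa and {\L}uczak \cite{HKL1,HKL2}, which for odd cycles
rest on sparse regularity. Medium cycles are constructed from expansion.
Long cycles come from the resilience of Hamiltonicity \cite{SV}. Both
outside ingredients have since been strengthened, the first by the
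transference theorems of Conlon and Gowers \cite{CG} and Schacht
\cite{Schacht}, and the second by Lee and Sudakov \cite{LS} and Montgomery
\cite{Mont}. Lee and Samotij \cite{LSam} gave another route to the case
$l=3$, which uses transference together with \cite{SV}.

Our proof needs none of these results. We fix one sparse subgraph $F$ of
$G-H$ which still expands well. For each $t$, after adding a single path or
cycle to $F$, at least half of the relevant pairs of vertices are joined by
a path with $t$ vertices. Since $G$ has few sparse subgraphs, a union bound
shows that $G$ contains about a $p$-fraction of these pairs as edges. This
is more than $H$ can delete, and any surviving edge closes a cycle of
length $t$.

Several of the ideas are borrowed. The union bound over sparse subgraphs
was used for Hamiltonicity by Ben-Shimon, Krivelevich and Sudakov
\cite{BKS} and by Lee and Sudakov \cite{LS}, and is described as a general
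principle in \cite{Mont}. Our treatment of long cycles follows the outline
of \cite{LS}. Rotations are due to P\'osa \cite{Posa}, and the device of
recording the directions of unbroken segments appears in
\cite{HKS,LS,SV}. Growing paths through successive neighborhoods, and
fixing the length of a long cycle by passing to a random subset, are taken
from \cite{KLS}. What we add is the observation that the same union bound
closes cycles of \emph{every} length, down to $l$, in the full range of
$p$. Also, a bounded number of rotations suffices here, so the main
estimate of \cite{LS} can be replaced by the pigeonhole principle.

Section \ref{sec_prelim} contains the concentration inequality and the
lemmas on paths. Section \ref{sec_random} gives the properties of random
graphs, and Section \ref{sec_proof} completes the proof of Theorem
\ref{thm_random}. Sections \ref{sec_pseudo} and \ref{sec_pseudoproof},
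which are not needed for that theorem, prove Theorem \ref{thm_pseudo}. We
end with a few remarks.

\medskip
\noindent\textbf{Notation.} Throughout, $V$ is a set of $n$ vertices, $n$
is sufficiently large, and $d=np$. We write $N_G(X)$ for the set of
vertices with a neighbor in $X$ (it may meet $X$), and $\deg_G(v,W)$ for
the number of neighbors of $v$ in $W$. The number of edges of $G$ is
$e(G)$, and $e_G(X,Y)$ counts the ordered pairs $(x,y)\in X\times Y$ which
are adjacent in $G$. A \textit{segment} of a path is a subpath. The
relation $f\gg g$ means $f/g\to\infty$, and logarithms are natural. It
suffices to prove both theorems for $\epsilon<1/10$ and with $4\epsilon$ in
place of $\epsilon$, and we do so.

\section{Preliminaries}\label{sec_prelim}

\subsection{Concentration}

We use Chernoff's inequality in the following form (see
\cite[Theorems 2.1 and 2.10]{JLR}).

\begin{thm}
If $Z$ is binomial or hypergeometric with mean $\mu\le\nu$, and
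$0<\eta\le1$, then $P(|Z-\mu|\ge\eta\nu)\le2e^{-\eta^2\nu/3}$.
\end{thm}

Given an ordering of $V$, a \textit{block} is a set of at least
$\epsilon n$ consecutive vertices.

\begin{lemma}\label{lem_blocks}
Let all degrees of $G$ be $(1+o(1))d$, where $d\gg\log n$. Let $H\subset G$
have maximum degree at most $(1/2-4\epsilon)d$, and put $G'=G-H$. Then $V$
can be ordered so that every vertex $v$ and every block $W$ satisfy
\begin{equation}\label{eq_block}
\deg_H(v,W)\le(1/2-3\epsilon)p|W|\qquad\mbox{and}\qquad
\deg_{G'}(v,W)\ge p|W|/2.
\end{equation}
\end{lemma}
\begin{pf}
Order $V$ at random. The two degrees are hypergeometric. The first has mean
at most $(1/2-4\epsilon)p|W|$, and the second has mean between
$(1/2+3\epsilon)p|W|$ and $2p|W|$. A deviation of $\epsilon p|W|$ has
probability $e^{-\Omega(d)}$, and there are at most $n^3$ choices of $v$
and of the position of $W$.
\end{pf}

\subsection{Paths in expanding graphs}

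Fix an integer $r\ge1$, put $M=\lceil3r/\epsilon\rceil$, and let $L\ge3^M$
be a constant.

\begin{dfn}
Let $1=s_0\le s_1\le\dots\le s_r$ be integers, and let $W\subset V$ have at
least $\epsilon n$ vertices. A graph $F$ on $V$ \textit{expands into $W$},
with sizes $s_0,\dots,s_r$, if for all $X\subset V$:
\begin{itemize}
\item[(E1)] $|N_F(X)\cap W|\ge Ls_{i+1}$ whenever $0\le i<r$ and $|X|\ge s_i$;
\item[(E2)] $|N_F(X)\cap W|\ge(1/2+2\epsilon)|W|$ whenever $|X|\ge s_r/L$.
\end{itemize}
\end{dfn}

This property is preserved by adding edges, and it implies $Ls_r\le|W|$. It
also implies that $F[W]$ is connected. Indeed, every component has at least
$s_r$ vertices by repeated use of (E1), and so has more than $|W|/2$
vertices by (E2).

The next two lemmas produce many endpoints for paths of a given length, the
first by extension and the second by rotation.

\begin{lemma}\label{lem_extend}
Let $F$ expand into $W$, and let $Q$ be a path in $F$ with at most one
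vertex in $W$. The paths obtained by appending $r$ vertices of $W$ to the
end of $Q$ have at least $s_r$ different last vertices. Those obtained by
appending $r+1$ vertices of $W$ have at least $(1/2+\epsilon)|W|$.
\end{lemma}
\begin{pf}
Let $S_0$ consist of the last vertex of $Q$. For $0\le i<r$ choose a set
$S_{i+1}$ of $s_{i+1}$ vertices of $N_F(S_i)\cap W$ avoiding
$Q,S_1,\dots,S_i$. This is possible by (E1), since at most $rs_{i+1}$
vertices are excluded. Each vertex of $S_r$ ends a path of the first kind.
Each vertex of $N_F(S_r)\cap W$ outside $Q,S_1,\dots,S_r$ ends a path of
the second kind. Now apply (E2) and note that
$(r+1)s_r\le(r+1)|W|/L\le\epsilon|W|$.
\end{pf}

Let $v\dots yy'\dots u$ be a path, directed from its \textit{fixed end} $v$
to its \textit{free end} $u$. If $u$ is adjacent to $y$, the
\textit{rotation} at $y$ \textit{breaks} the edge $yy'$ and produces the
path $v\dots yu\dots y'$ on the same vertices, with free end $y'$. We allow
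$y'=u$, in which case the path does not change. If the path is a longest
one, then all neighbors of $u$ lie on it, so we may rotate at any of them.

\begin{lemma}\label{lem_rotate}
Let $F$ expand into $W$, and let $P$ be a longest path in $F[W]$, with
either of its ends fixed. Let $S_i$ be the set of free ends obtainable from
$P$ by at most $i$ rotations. Then {\rm(a)} $|S_r|\ge s_r$, and {\rm(b)}
$|S_{r+1}|>|W|/2$.
\end{lemma}
\begin{pf}
We work in $F[W]$ and put $m=|W|$. Let $y^-$ and $y^+$ denote the neighbors
of $y$ on $P$, when they exist.

(a) We claim that if $y\in N(S_i)$, then one of $y^-,y,y^+$ lies in
$S_{i+1}$. Let $Q$ be obtained by at most $i$ rotations and have its free
end adjacent to $y$. Breaking an edge makes one of its vertices the free
end. So if none of $y^-,y,y^+$ lies in $S_i$, then no edge of $P$ at $y$
has been broken. Rotating $Q$ at $y$ then gives the free end $y^-$ or
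$y^+$, which proves the claim. Thus $3|S_{i+1}|\ge|N(S_i)|$, and (E1) gives
$|S_i|\ge s_i$ for all $i\le r$ by induction.

(b) Cut $P$ into $M$ disjoint segments, each with at most
$\lceil m/M\rceil$ vertices. For $u\in S_r$ fix a path $P_u$ with free end
$u$, obtained by at most $r$ rotations. At most $r$ segments are broken in
$P_u$, and each of the others is traversed forwards or backwards. Hence
there is a set $S\subset S_r$ of size at least $s_r/3^M\ge s_r/L$ such that
all $P_u$ with $u\in S$ break the same segments and traverse the others in
the same directions.

By (E2) we have $|N(S)|\ge(1/2+2\epsilon)m$, and $N(S)$ lies on $P$. All
but at most $r\lceil m/M\rceil+2M\le\epsilon m$ of its vertices are
interior to unbroken segments. Such a vertex $y$ has the same successor
$y'$ on all $P_u$ with $u\in S$, so distinct vertices $y$ have distinct
successors. Rotating at $y$ shows that $y'\in S_{r+1}$.
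\end{pf}

\section{Properties of Random Graphs}\label{sec_random}

In this section and the next, $r=l-2$ and $L=3^M$. Choose $0<\delta<1$ with
$\delta\log(e/\delta)\le\epsilon^6/13$, and put
\[
K=\frac{54}{\delta\epsilon^4},\qquad C=\frac{16L^2K}{\delta\epsilon}.
\]
The assumption on $p$ says that $d^{r+1}\ge C^{r+1}n$. For a graph $F$, let
$\Gamma_t(F)$ be the graph on $V$ in which two vertices are adjacent if
they are the ends of a path in $F$ with exactly $t$ vertices. Parts (a) and
(b) of the following lemma are standard, and part (c) is the key to the
proof.

\begin{lemma}\label{lem_gnp}
The graph $G=G(n,p)$ a.a.s.\ has the following properties.
\begin{itemize}
\item[(a)] $|N_G(X)|=(1+o(1))d|X|$ for all $X$ with
$1\le|X|\le\lceil1/(p\log n)\rceil$. In particular, all degrees are
$(1+o(1))d$.
\item[(b)] $e_G(X,Y)\ge p|X||Y|-\epsilon^2d|X|/3$ for all disjoint $X,Y$
with $|X|\ge K/p$.
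\item[(c)] For every $t\le n$ and every $F\subset G$ with
$e(F)\le\delta nd$, at least $p\,e(\Gamma_t(F))-\epsilon^3nd/2$ edges of
$\Gamma_t(F)$ belong to $G$.
\end{itemize}
\end{lemma}
\begin{pf}
(a) The variable $|N_G(X)\setminus X|$ is binomial with mean
$(n-|X|)(1-(1-p)^{|X|})$. This is $(1+o(1))d|X|$, because
$p(|X|-1)=o(1)$. A deviation of $d|X|/\log n$ has probability at most
$n^{-2|X|}$, and the sum of these bounds over all $X$ is $o(1)$.

(b) For given $X,Y$, Chernoff's inequality with $\nu=d|X|\ge Kn$ bounds the
failure probability by $2e^{-\epsilon^4Kn/27}\le2e^{-2n}$. There are at
most $3^n$ pairs.

(c) Fix $t$ and a graph $F$ on $V$, and condition on $F\subset G$. Each
edge of $\Gamma_t(F)$ now lies in $G$ either with certainty or
independently with probability $p$. By Chernoff's inequality with $\nu=nd$,
the conditional probability of failure is at most
$2e^{-\epsilon^6nd/12}$. On the other hand,
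\[
\sum_{F:\,e(F)\le\delta nd}P(F\subset G)
\le\sum_{j\le\delta nd}\binom{n^2}{j}p^j
\le\delta^{-\delta nd}(1+\delta p)^{n^2}
\le(e/\delta)^{\delta nd}\le e^{\epsilon^6nd/13}.
\]
So (c) fails with probability at most
$2ne^{-\epsilon^6nd/12+\epsilon^6nd/13}=o(1)$.
\end{pf}

Until the end of Section \ref{sec_proof}, fix a graph $G$ with these three
properties and a subgraph $H$ of maximum degree at most
$(1/2-4\epsilon)d$. Put $G'=G-H$, and order $V$ as in Lemma
\ref{lem_blocks}. All our cycles will come from the next lemma.

\begin{lemma}\label{lem_close}
Let $t\ge3$, let $W$ be a block, and let $F\subset G'[W]$ have at most
$\delta nd$ edges. Suppose that $\Gamma_t(F)$ has an edge, and that all its
non-isolated vertices have degree at least $|W|/2$. Then $G'[W]$ has a
cycle of length $t$.
\end{lemma}
\begin{pf}
Let $X\subset W$ be the set of non-isolated vertices of $\Gamma_t(F)$, so
that $|X|\ge|W|/2$. By Lemma \ref{lem_gnp}(c), at least
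$p|X||W|/4-\epsilon^3nd/2$ edges of $\Gamma_t(F)$ lie in $G$. By
\eqref{eq_block}, at most $(1/2-3\epsilon)p|X||W|/2$ of them lie in $H$.
The difference is
\[
\tfrac32\epsilon p|X||W|-\tfrac12\epsilon^3nd
\ge\tfrac34\epsilon^3nd-\tfrac12\epsilon^3nd>0.
\]
Hence some edge of $G'$ joins the ends of a path in $F$ with $t$ vertices.
\end{pf}

It remains to find a sparse subgraph of $G'$ which expands.

\begin{lemma}\label{lem_sparse}
There is a graph $F\subset G'$ with at most $\delta nd-n$ edges which
expands into every block.
\end{lemma}
\begin{pf}
Keep each edge of $G'$ independently with probability $\delta$. The
resulting graph $F$ a.a.s.\ satisfies:
\begin{itemize}
\item[(i)] $e(F)\le\delta nd-n$;
\item[(ii)] $\deg_F(v,W)\ge\delta\epsilon d/3$ for every vertex $v$ and
every block $W$;
\item[(iii)] $F$ has an edge between any disjoint sets $X,Y$ with
$e_{G'}(X,Y)\ge2n/\delta$.
\end{itemize}
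Here (i) and (ii) follow from Chernoff's inequality, using
$e(G')\le(1/2+o(1))nd$ and \eqref{eq_block}, while (iii) fails with
probability at most $3^ne^{-2n}$. Fix such an $F$ and a block $W$. Put
$s=L\lceil K/p\rceil$ and $s_i=\lceil s^{i/r}\rceil$.

We first check (E1). If $X$ is as in Lemma \ref{lem_gnp}(a), then by (ii)
\[
|N_F(X)\cap W|\ge|N_G(X)|-\sum_{x\in X}\big(\deg_G(x)-\deg_F(x,W)\big)
\ge\delta\epsilon d|X|/4.
\]
Passing to a subset when $X$ is larger, we get
$|N_F(X)\cap W|\ge\frac{\delta\epsilon}{4}\min\{d|X|,\,n/\log n\}$ for
every $X$. Now $Ls_{i+1}\le Ls=o(n/\log n)$. Moreover,
$s\le2LKn/d\le(2LKd/C)^r$ by the assumption on $p$, and so
\[
Ls_{i+1}\le2Ls^{1/r}s_i\le4L^2Kds_i/C=\delta\epsilon ds_i/4.
\]
This proves (E1).

For (E2) we may assume that $|X|=\lceil K/p\rceil$. If (E2) fails, then the
set $Y=W\setminus(X\cup N_F(X))$ has at least $(1/2-2\epsilon)|W|-|X|$
vertices. By Lemma \ref{lem_gnp}(b) and \eqref{eq_block},
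\[
e_{G'}(X,Y)\ge|X|\big(\epsilon p|W|-p|X|-\epsilon^2d/3\big)
\ge\epsilon^2d|X|/2\ge\epsilon^2Kn/2\ge2n/\delta.
\]
But $F$ has no edge between $X$ and $Y$, contradicting (iii).
\end{pf}

\section{Proof of Theorem \ref{thm_random}}\label{sec_proof}

Let $F$ be given by Lemma \ref{lem_sparse}. After adding one path or cycle,
it still has at most $\delta nd$ edges.

\medskip
\noindent\textbf{Long Cycles.}\, Let $\epsilon n\le t\le n$, and let $W$
consist of the first $t$ vertices. Take a longest path $P$ in $G'[W]$, say
with $j$ vertices, and put $F^*=F[W]\cup P$. Then $P$ is also a longest
path in $F^*$. Thus every non-isolated vertex of $\Gamma_j(F^*)$ is an end
of a longest path of $F^*$. By Lemma \ref{lem_rotate}(b), applied to
$F\cup P$, its degree in $\Gamma_j(F^*)$ exceeds $|W|/2$. Lemma
\ref{lem_close} now gives a cycle of length $j$ in $G'[W]$. Since $G'[W]$
is connected, $j<t$ would yield a path longer than $P$. Hence $j=t$.

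\medskip
\noindent\textbf{Short Cycles.}\, Let $l\le t<\epsilon n$. Let $A$ consist
of the first $\lceil\epsilon n\rceil$ vertices, and put $B=V\setminus A$.
We have just shown that $G'[A]$ has a Hamilton cycle. Add it to $F$ to
obtain $F^*$. Every vertex $v\in V$ starts a path in $F^*$ with
$t-r-1\ge1$ vertices, all of which except possibly $v$ lie in $A$. Indeed,
$v$ has an $F$-neighbor in $A$, and we can walk along the cycle, starting
at $v$ if $v\in A$ and at this neighbor otherwise. Append $r+1$ vertices of
$B$ using Lemma \ref{lem_extend}. This shows that $v$ has degree at least
$(1/2+\epsilon)|B|\ge n/2$ in $\Gamma_t(F^*)$. Lemma \ref{lem_close} with
$W=V$ gives a cycle of length $t$, and the theorem is proved. \qed

\section{Properties of pseudo-random graphs}\label{sec_pseudo}

The only further fact we need is the expander mixing lemma (see
\cite[Theorem 2.11]{KS}). It says that in an $(n,d,\lambda)$-graph $G$,
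with $p=d/n$, all $X,Y\subset V$ satisfy
\begin{equation}\label{eq_mixing}
\big|e_G(X,Y)-p|X||Y|\big|\le\lambda\sqrt{|X||Y|}.
\end{equation}

In this section $k\ge4$ is even, $r=k/2-1$, and $L$ is sufficiently large
in terms of $r$ and $\epsilon$. Let $G$ be as in Theorem \ref{thm_pseudo}.
The hypothesis gives $\lambda=o(d)$. The trace of the squared adjacency
matrix gives $nd\le d^2+n\lambda^2$, so $d\ge n/2$ or $\lambda^2\ge d/2$.
In either case the hypothesis implies $d=\Omega(n^{2/k})$. So, given $H$ of
maximum degree at most $(1/2-4\epsilon)d$, we may put $G'=G-H$ and order
$V$ as in Lemma \ref{lem_blocks}.

\begin{lemma}\label{lem_pseudoexpand}
The graph $G'$ expands into every block, with the same sizes for all
blocks.
\end{lemma}
\begin{pf}
Put $s=L\lceil\epsilon^{-4}\lambda^2n/d^2\rceil=o(n)$ and
$D=\lfloor\epsilon^2d^2/(16L\lambda^2)\rfloor$. For $1\le i\le r$ let
$s_i=\min\{s,\lfloor\epsilon d/(2L)\rfloor D^{i-1}\}$. The quantity
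$dD^{r-1}$ has order $d(d/\lambda)^{k-4}$, which tends to infinity and is
$\gg\lambda^2n/d^2$. Hence $s_r=s$.

Let $W$ be a block, let $X\ne\emptyset$, and put $Y=N_{G'}(X)\cap W$. By
\eqref{eq_block} we have $|Y|\ge\epsilon d/2\ge Ls_1$ and
$e_G(X,Y)\ge\epsilon d|X|/2$. If $|Y|\le\epsilon n/4$, then
\eqref{eq_mixing} gives $\lambda\sqrt{|X||Y|}\ge\epsilon d|X|/4$. Thus
$|Y|\ge\min\{\epsilon n/4,LD|X|\}$, and (E1) follows.

All edges of $G$ from $X$ to $W\setminus Y$ lie in $H$. So \eqref{eq_block}
and \eqref{eq_mixing} give
\[
|W\setminus Y|\le(1/2-3\epsilon)|W|+(\lambda n/d)\sqrt{n/|X|}.
\]
If $|X|\ge s/L$, then the last term is at most
$\epsilon^2n\le\epsilon|W|$. This proves (E2).
\end{pf}

Lemma \ref{lem_gnp}(c) is not available here. Instead we rotate both ends
of a path in a compatible way, as is done in \cite{HKS,SV}.

\begin{lemma}\label{lem_hamilton}
If $F$ expands into $W$, then $F[W]$ is Hamiltonian.
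\end{lemma}
\begin{pf}
We work in $F[W]$ and put $m=|W|$. Let $P$ be a longest path and let $z$ be
one of its ends. By connectivity, it suffices to find a cycle with the same
vertex set as $P$. Lemma \ref{lem_rotate}(a), with $z$ fixed, gives a set
$U$ of $s_r$ vertices and, for each $u\in U$, a path $P_u$ from $u$ to $z$
on $V(P)$ which misses at most $r$ edges of $P$. From now on $u$ is the
fixed end of $P_u$.

Say that $U$ \textit{agrees} on a set $E$ of edges if all $P_u$ with
$u\in U$ traverse all edges of $E$ in the same order and directions. In
that case, any sequence of rotations of one $P_u$ which breaks only edges
of $E$ can be copied on all the others, and produces the same free end.
Indeed, a rotation reverses everything after the broken edge, so the new
paths again agree, with the added edge in place of the broken one. Let
$T_i$ be the set of free ends obtainable by at most $i$ such rotations. It
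does not depend on $u$, and it can only grow when $U$ shrinks and $E$
grows. Note also that if $E$ is a union of $j$ segments of $P$ and lies in
every $P_u$, then a subset of $U$ of size at least $|U|/(2^jj!)$ agrees on
$E$.

Start with $E=\emptyset$ and $T_0=\{z\}$. We enlarge $E$ and shrink $U$ in
$r+1$ rounds. Suppose that $i<r$ and $|T_i|\ge s_i$. The set $N(T_i)$ lies
on $P$ and has at least $Ls_{i+1}$ vertices. So $P$ has $r+1$ disjoint
segments, each with at least $3s_{i+1}$ vertices of $N(T_i)$ in its
interior. Every $P_u$ contains one of these segments, so one segment $J$
lies in at least $|U|/(r+1)$ of the paths. Keep only these paths, add $J$
to $E$, and shrink $U$ until it agrees on $E$. As in Lemma
\ref{lem_rotate}(a), for every $y\in N(T_i)$ interior to $J$, one of
$y^-,y,y^+$ lies in $T_{i+1}$. Hence $|T_{i+1}|\ge s_{i+1}$.

In the last round, cut $P$ into $M$ segments as in Lemma
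\ref{lem_rotate}(b). Shrink $U$ so that the same segments, at most $r$ in
number, are broken in all $P_u$. Add the other segments to $E$, and shrink
$U$ until it agrees on $E$. Now repeat the proof of Lemma
\ref{lem_rotate}(b) for the paths obtained from one $P_u$, with $T_r$ in
place of $S_r$, rotating only at interior vertices of the segments just
added. At most $2r$ segments are unavailable, and so
\[
|T_{r+1}|\ge(1/2+2\epsilon)m-2r\lceil m/M\rceil-2M>m/2.
\]

Altogether $U$ has shrunk by a factor bounded in terms of $r$ and $M$. As
$L$ is large, we still have $|U|\ge s_r/L$, and (E2) gives $|N(U)|>m/2$.
Hence some $u\in U$ is adjacent to some $w\in T_{r+1}$. The edge $uw$
closes a rotated copy of $P_u$ into the required cycle.
\end{pf}

\section{Proof of Theorem \ref{thm_pseudo}}\label{sec_pseudoproof}

If $d^2/n\gg\lambda$, then $\lambda=o(d)$ and $d^3/n\gg\lambda^2$. So for
$k=3$ all lengths $t\ge4$ are covered by the case $k=4$. We treat even $k$
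first, in the setting of Section \ref{sec_pseudo}, and triangles last.

\medskip
\noindent\textbf{Long Cycles.}\, For $\epsilon n\le t\le n$, apply Lemmas
\ref{lem_pseudoexpand} and \ref{lem_hamilton} to the first $t$ vertices.

\medskip
\noindent\textbf{Short Cycles.}\, Let $k\le t<\epsilon n$, and take
disjoint blocks $A,B_1,B_2$ of size $\lceil\epsilon n\rceil$. Since $G'[A]$
is Hamiltonian, it has a path with $t-2r-1\ge1$ vertices. By Lemma
\ref{lem_extend}, extend this path by $r$ vertices of $B_1$ at one end and
by $r$ vertices of $B_2$ at the other. We obtain sets $X_1\subset B_1$ and
$X_2\subset B_2$ of size $s_r$ such that every vertex of $X_1$ is joined to
every vertex of $X_2$ by a path with $t-1$ vertices inside
$A\cup B_1\cup B_2$. By (E2) for the block $V$, we have
$|N_{G'}(X_1)\cap N_{G'}(X_2)|\ge4\epsilon n$. One of these vertices lies
outside $A\cup B_1\cup B_2$, and it completes a cycle of length $t$.

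\medskip
\noindent\textbf{Triangles.}\, Let $k=3$, and suppose that $G'$ is
triangle-free. We use a count in the style of Goodman \cite{Goodman}. Put
$X_v=N_{G'}(v)$ and $Y_v=N_H(v)$. If $x,y\in X_v$ are adjacent in $G$, then
$xy$ lies in $H$, so the pair $(v,y)$ is counted by $e_G(X_x,Y_x)$. Hence
$\sum_ve_G(X_v,X_v)\le\sum_ve_G(X_v,Y_v)$. However, for every $v$,
\eqref{eq_mixing} gives
\[
e_G(X_v,X_v)-e_G(X_v,Y_v)\ge p|X_v|\big(|X_v|-|Y_v|\big)-2\lambda d
\ge4\epsilon d^3/n-2\lambda d>0.
\]
This contradiction completes the proof. \qed

\section{Concluding Remarks}

\subsection{The constant}

The proof of Theorem \ref{thm_random} gives an explicit constant
$C=e^{O(l/\epsilon)}$. The exponential dependence enters only through the
$3^M$ patterns in Lemma \ref{lem_rotate}(b).

\subsection{Related results}

Our arguments use the bound on the maximum degree of $H$, so they do not
replace the Tur\'an-type theorems of \cite{HKL1,HKL2}, or of Sudakov,
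Szab\'o and Vu \cite{SSV}, which allow arbitrary deletions of edges. They
also use the fact that a bounded number of expansion steps reaches half of
the vertices. Without this, resilient Hamiltonicity is known for
$p\gg\log n/n$ \cite{LS} and for $(n,d,\lambda)$-graphs with $d/\lambda$
at least a large constant \cite{DKL}. The conjecture on odd cycles in
pseudo-random graphs posed in \cite{KLS} was proved by Berger, Lee and
Schacht \cite{BLS}.

\end{document}
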